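\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the non-degeneracy \\ of the harmonic structure on Sierpi\'nski gaskets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tsougkas that the harmonic extension matrices of the two dimensional level-$k$ Sierpi\'nski gasket are invertible for all $k\geq 2$. The proof consists of evaluating the Laplacian of one discrete derivative at its minimum, and uses no planar topology or connectivity theory. The same method proves the corresponding statement in every dimension, which Tsougkas had left open.
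\end{abstract}

\maketitle

\section{Introduction}\noindent
On many self-similar sets, such as the Vicsek set, a harmonic function can be constant on a cell without being constant everywhere \cite{strichartz}. The harmonic structure is then called \emph{degenerate}. Hino \cite{hino2010,hino2016} conjectured that this never happens on the level-$k$ Sierpi\'nski gaskets $SG_k$, and Tsougkas \cite{tsougkas} proved the conjecture in the plane. The purpose of this paper is to give a simpler proof of his result.

\begin{thm}\label{thm:main}
The harmonic structure of the two dimensional gasket $SG_k$ is non-degenerate for all $k\geq 2$.
\end{thm}

We first fix the setting, in an arbitrary dimension $d\geq 2$. Let $N=d+1$, let $e_1,\dots,e_N$ be the standard basis of $\mathbb{R}^N$, and put
$$T_n=\{x\in\mathbb{Z}^N : x_1,\dots,x_N\geq 0,\ x_1+\dots+x_N=n\}.$$
We make $T_n$ a connected graph by writing $x\sim y$ when $y-x=e_j-e_i$ for some $i\neq j$. The $d$-dimensional gasket $SG_k$ is the attractor of the maps $F_a(x)=x/k+a$, $a\in T_{k-1}$. Its boundary $V_0$ consists of the points $q_i=ke_i$, and its first graph approximation $G_1$ is the graph $T_k$. The \emph{cell} with index $a\in T_{k-1}$ has the vertices $F_a(q_i)=a+e_i$, and every edge of $T_k$ belongs to exactly one cell. For a function $f$ on $T_n$ we write
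$$Lf(x)=\sum_{y\sim x}\bigl(f(x)-f(y)\bigr),$$
so that $-L$ is the graph Laplacian. A function $h$ on $T_k$ is \emph{harmonic} if $Lh=0$ off $V_0$. Any values on $V_0$ have a unique harmonic extension, and these extensions are the restrictions to $G_1$ of the harmonic functions on $SG_k$ \cite{kigami,strichartz}. As in \cite[Theorem 1.1]{tsougkas}, this is the canonical harmonic structure, in which all edges have the same conductance.

The \emph{harmonic extension matrix} $A_a$ sends the boundary values $(h(q_i))_i$ to $(h(a+e_i))_i$, and non-degeneracy means that every $A_a$ is invertible. A non-zero vector in the kernel of $A_a$ gives a non-constant harmonic function vanishing on the cell $a$. It is therefore enough to show that a non-constant harmonic function on $T_k$ is non-constant on every cell.

We know of two earlier proofs of Theorem \ref{thm:main}, and both depend on planarity. Tsougkas \cite{tsougkas} enlarges $G_1$ to a $3$-connected planar graph and applies Tutte's spring theorem \cite{tutte}. Cao and Qiu \cite{caoqiu}, whose work is the closest to ours, avoid that theorem. They take a maximal cluster of cells on which $h$ is constant, find two exits from it by $2$-connectedness, and join these by a geodesic. They then attach four monotone paths leading to $V_0$, and apply the maximum principle in a region of the plane cut off by the five paths.

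Our proof uses instead the fact that the cells are themselves indexed by a triangular grid. One difference of values of $h$, viewed as a function on that grid, cannot have a non-positive minimum. Since planarity plays no part, the method extends to higher dimensions. That case is recorded as open in \cite{tsougkas}, and we are not aware of a later solution.

\begin{thm}\label{thm:higher}
The harmonic structure of the $d$-dimensional gasket $SG_k$ is non-degenerate for all $d\geq 2$ and $k\geq 2$.
\end{thm}

Non-degeneracy is of interest as a hypothesis in the study of energy measures. For example, Hino \cite{hino2010} uses it to prove that the energy measures of non-constant harmonic functions on gaskets are mutually absolutely continuous. Section 2 contains the whole proof of Theorem \ref{thm:main}. Section 3 is needed only for Theorem \ref{thm:higher}.

\section{Currents in the cells of $SG_k$}
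In this section $N=3$. Given a function $h$ on $T_k$, define functions on $T_{k-1}$ by
$$u_i(a)=h(a+e_i),\qquad J_i=\sum_{j}(u_i-u_j).$$
Thus $J_i(a)$ is the current entering the cell $a$ at its $i$-th vertex, and $J_1+J_2+J_3=0$. Figure 1 shows an example. Grouping the edges at $x\in T_k$ by cells gives
\begin{equation}\label{eq:node}
Lh(x)=\sum_{i:\,x_i>0}J_i(x-e_i).
\end{equation}
Translation by $e_i$ maps the neighbors of $a$ in $T_{k-1}$ onto the neighbors of $a+e_i$ in $T_k$, with one exception: when $a_i=0$ it misses the points $a+e_j$, $j\neq i$. Hence
\begin{equation}\label{eq:shift}
Lu_i(a)=Lh(a+e_i)-\one_{\{a_i=0\}}\,J_i(a).
\end{equation}

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.6]
\foreach \row/\col/\val in {0/0/14,1/0/7,1/1/7,2/0/5,2/1/4,2/2/5}{
  \filldraw[fill=gray!20] ({\col-\row/2},{-0.866*\row}) -- ++(-0.5,-0.866) -- ++(1,0) -- cycle;
  \node at ({\col-\row/2},{-0.866*\row-0.58}) {$\mathbf{\val}$};
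}
\foreach \row/\col/\val in {0/0/15,1/0/8,1/1/8,2/0/4,2/1/5,2/2/4,3/0/0,3/1/3,3/2/3,3/3/0}{
  \node[circle,draw,fill=white,inner sep=1pt,minimum size=5mm] at ({\col-\row/2},{-0.866*\row}) {\small $\val$};
}
\node at (0.38,0) {$q_1$};
\node at (-1.88,-2.598) {$q_2$};
\node at (1.88,-2.598) {$q_3$};
\end{tikzpicture}
\caption{A harmonic function on $G_1$ for $SG_3$ (circled) and its current $J_1=2u_1-u_2-u_3$ (bold).}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h$ be harmonic and non-constant. Since $\sum_x Lh(x)=0$ and $\sum_x h(x)Lh(x)=\sum_{\{x,y\}:\,x\sim y}(h(x)-h(y))^2>0$, the three numbers $Lh(q_i)$ have sum zero and do not all vanish. After permuting the coordinates and changing the sign of $h$ if necessary, we have
$$Lh(q_1)>0,\qquad Lh(q_2)\leq 0,\qquad Lh(q_3)\leq 0.$$
We show that $J_1=2u_1-u_2-u_3$ is positive on every cell, so that $h$ is constant on none.

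Suppose that $\mu=\min J_1\leq 0$, and choose $a$ with $J_1(a)=\mu$ and $a_1$ as large as possible. On the top cell $(k-1)e_1$ we have $J_1=Lh(q_1)>0$, so $a$ is not that cell. It therefore has a neighbor with larger first coordinate, at which $J_1>\mu$. This gives $LJ_1(a)<0$.

On the other hand, $q_1$ is not a vertex of the cell $a$, so $Lh(a+e_1)=0$ and $Lh(a+e_j)\leq 0$ for $j=2,3$. As $J_1(a)\leq 0$, equation \eqref{eq:shift} gives $Lu_1(a)\geq 0$. If $a_3=0$, then \eqref{eq:node} at the vertex $a+e_2$ gives
$$0\geq Lh(a+e_2)=J_2(a)+J_1(a+e_2-e_1)\geq J_2(a)+\mu=-J_3(a),$$
where $J_1(a+e_2-e_1)$ is read as $0$ if $a_1=0$. So \eqref{eq:shift} gives $Lu_3(a)\leq 0$, whether or not $a_3=0$. Exchanging the indices $2$ and $3$, we also get $Lu_2(a)\leq 0$. Hence
$$LJ_1(a)=2Lu_1(a)-Lu_2(a)-Lu_3(a)\geq 0,$$
a contradiction.
\end{proof}

\begin{remark}
The proof says more than non-degeneracy. If current enters the network only at $q_1$, then in every cell the value of $h$ at the first vertex exceeds the average of the other two. On the other hand, \eqref{eq:shift} relies on translation invariance, so the proof does not cover the variant with unequal conductances, to which the planar methods of \cite{tsougkas,caoqiu} also apply.
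\end{remark}

\begin{remark}
Applying the maximum principle to a derivative of a solution is a classical device for elliptic equations. Equation \eqref{eq:shift} is a form of the basic coupling of two zero-range processes that differ by one particle \cite{andjel}. The next section is similar in spirit to the reflection arguments that confine the gradient of a Neumann solution to a cone in work on the hot spots problem \cite{banuelos}. No result from these sources is used.
\end{remark}

\section{Higher dimensional gaskets}
Now let $N\geq 3$ be arbitrary and put $I=\{1,\dots,N\}$. We define $u_i$ and $J_i$ by the same formulas, and \eqref{eq:shift} holds for the same reason. For $S\subseteq I$ let
\begin{equation}\label{eq:JS}
J_S=\sum_{i\in S}J_i=(N-|S|)\sum_{i\in S}u_i-|S|\sum_{i\notin S}u_i .
\end{equation}
In particular $J_I=0$ and $J_{I\setminus S}=-J_S$. Let $h_i$ be the harmonic function with $h_i(q_j)=\delta_{ij}$. We repeat the argument of Section 2 for $h_1-h_2$, taking the minimum over the set $S$ as well as over the cell.

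\begin{prop}\label{prop:dipole}
Let $h=h_1-h_2$. If $1\in S$ and $2\notin S$, then $J_S>0$ on $T_{k-1}$.
\end{prop}

\begin{proof}
Let $\sigma$ exchange the first two coordinates of a point, and also the indices $1$ and $2$. By uniqueness of the harmonic extension $h\circ\sigma=-h$, and so
\begin{equation}\label{eq:sym}
J_S(\sigma a)=-J_{\sigma S}(a)\qquad\text{for all } a\in T_{k-1},\ S\subseteq I.
\end{equation}
Likewise $Lh(q_2)=-Lh(q_1)$ and $Lh(q_i)=0$ for $i\geq 3$, while $2Lh(q_1)=\sum_x h(x)Lh(x)>0$.

Call a pair $(a,S)$ \emph{admissible} if $1\in S\neq I$ and at least one of the conditions $2\notin S$, $a_1>a_2$ holds. Suppose that the minimum $\mu$ of $J_S(a)$ over admissible pairs satisfies $\mu\leq 0$, and choose a minimizing pair with $a_1-a_2$ as large as possible. Then $a_1\geq a_2$. Indeed, otherwise $2\notin S$, and by \eqref{eq:sym} the admissible pair $(\sigma a,\sigma(I\setminus S))$ would be a minimizer with a larger difference. Write $t=(k-1)e_1$ for the cell containing $q_1$.

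We first show that
\begin{equation}\label{eq:upper}
LJ_S(a)\leq 0,\quad\text{with strict inequality if } a\neq t.
\end{equation}
Let $b\sim a$. If $(b,S)$ is admissible, then $J_S(b)\geq\mu$. If it is not, then $1,2\in S$, $a_1>a_2$ and $b_1\leq b_2$. This leaves two possibilities: either $b_1=b_2$, or $a_1=a_2+1$ and $b=a-e_1+e_2=\sigma a$. Since $\sigma S=S$, equation \eqref{eq:sym} gives $J_S(b)=0$ in the first case and $J_S(b)=-\mu$ in the second. So $J_S(b)\geq\mu$ for every neighbor $b$. If $a\neq t$, then $a$ has a neighbor $b=a+e_1-e_j$ with $j\neq 1$. The pair $(b,S)$ is admissible and $b_1-b_2>a_1-a_2$, so $J_S(b)>\mu$. This proves \eqref{eq:upper}.

Next we show that, for every $i$ with $a_i=0$,
\begin{equation}\label{eq:signs}
J_i(a)\leq 0\ \text{ if } i\in S,\qquad J_i(a)\geq 0\ \text{ if } i\notin S.
\end{equation}
Suppose first that $a_1>a_2$, so that $i\neq 1$. Let $S'$ be obtained by removing $i$ from $S$ if it is there, and adding it otherwise. Either $(a,S')$ is admissible or $S'=I$. In both cases $J_{S'}(a)\geq\mu=J_S(a)$, which is \eqref{eq:signs}. If instead $a_1=a_2$, then $2\notin S$, and \eqref{eq:sym} gives $J_2(a)=-J_1(a)$ and $J_j(a)=0$ for $j\geq 3$. Thus $J_1(a)=\mu\leq 0\leq J_2(a)$, and \eqref{eq:signs} holds again.

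Finally, $q_2$ is not a vertex of the cell $a$, because $a_1\geq a_2$ and $k\geq 2$. Hence $Lh(a+e_i)=0$ for $i\neq 1$, and $Lh(a+e_1)\geq 0$ with strict inequality if $a=t$. By \eqref{eq:shift} and \eqref{eq:signs} we have $Lu_i(a)\geq 0$ for $i\in S$ and $Lu_i(a)\leq 0$ for $i\notin S$, and $Lu_1(a)>0$ if $a=t$. Now \eqref{eq:JS} gives $LJ_S(a)\geq 0$, with strict inequality if $a=t$. This contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Let $h$ be harmonic and non-constant. After subtracting a constant we may assume that the numbers $c_i=h(q_i)$ have sum zero. Put $S=\{i: c_i>0\}$ and $C=\sum_{i\in S}c_i=\sum_{j\notin S}|c_j|>0$. Comparing boundary values, we see that
$$h=\sum_{i\in S}\sum_{j\notin S}\frac{c_i|c_j|}{C}\,(h_i-h_j).$$
By Proposition \ref{prop:dipole} and a permutation of the coordinates, each $h_i-h_j$ in this sum has $J_S>0$ on every cell. The coefficients are non-negative and not all zero, so the same is true of $h$. Therefore $h$ is not constant on any cell.
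\end{proof}

\end{document}
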